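\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1} }

\begin{document}

\title{Injections of genus zero mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bell and Margalit that an
injection of a finite index subgroup of the extended mapping class
group of a sphere with $m \geq 5$ punctures into the whole group is a
conjugation. By counting punctures, we show that $m$ curves which
intersect in the pattern of a cycle can sit in the sphere in only one
way. The rigidity of superinjective maps of the curve complex follows
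quickly. Korkmaz's theorem on automorphisms of this complex is a
consequence of the argument, and is not used in it.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a rigidity theorem for the mapping
class group of $S_m$, the sphere with $m \geq 5$ punctures.

Write $\Mod(S_m)$ for the \emph{extended mapping class group}, which
consists of all homeomorphisms of $S_m$ up to isotopy, and
$\Mod^+(S_m)$ for its orientation preserving subgroup. The following is
the main theorem of Bell--Margalit \cite{bm}.

\begin{thm}\label{main}
Suppose that $m \geq 5$ and that $G$ has finite index in $\Mod(S_m)$.
Every injective homomorphism $\rho: G \to \Mod(S_m)$ has the form
$g \mapsto fgf^{-1}$ for exactly one $f \in \Mod(S_m)$.
\end{thm}

As in Ivanov's work \cite{ni}, we first turn $\rho$ into a self-map
$\phi$ of $\C(S_m)$, the set of vertices of the curve complex. This map
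is \emph{superinjective} in the terminology of Irmak \cite{ei}: the
geometric intersection number $i(\phi(a),\phi(b))$ vanishes exactly
when $i(a,b)$ does. This reduces Theorem~\ref{main} to a second result
of \cite{bm}, which we also prove.

\begin{thm}\label{superinj}
For $m \geq 5$, each superinjective map $\C(S_m) \to \C(S_m)$ is the
action of exactly one element of $\Mod(S_m)$.
\end{thm}

The simplification comes from one observation. A \emph{cycle} is a
sequence of curves $c_1, \dots, c_m$ in $S_m$, indexed modulo $m$, such
that
\[ i(c_j,c_k) \neq 0 \iff k = j \pm 1. \]
For an example, draw a circle through all the punctures and surround
each of the $m$ resulting arcs by a curve. We call a cycle of this kind
a \emph{necklace}.

\begin{prop}\label{cycle}
For $m \geq 5$, every cycle in $S_m$ is a necklace.
\end{prop}

The reason is that the curves of a cycle bound $m$ disks, each
containing at least two punctures, with no puncture in more than two
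of the disks. As there are only $m$ punctures, both bounds are attained.

A superinjective map takes cycles to cycles by definition. So
Proposition~\ref{cycle} produces the mapping class in
Theorem~\ref{superinj}, up to a reflection, before we know anything
else about the map.

\p{Earlier proofs.} Bell and Margalit show in turn that a
superinjective map respects sides of curves, topological types of
curves, and adjacency. They then prove by induction on $m$ that it is
surjective, and appeal to Korkmaz's classification of the automorphisms
of the curve complex \cite{mk}. Shackleton \cite{kjs} avoids that
classification by means of adjacency graphs of pants decompositions
(see also \cite{bem}) and an induction on complexity which starts from
the Farey graph.

The closest argument to ours is that of Aramayona--Leininger. In
\cite{al1} they prove the rigidity of a set of $m(m-3)/2$ curves
containing a necklace. The additional curves supply pants
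decompositions, with which they detect four-holed spheres and then
Farey neighbors. In \cite{al2} they enlarge this set, verify that the
new intersections are again detectable, and move the result around by
half twists. We take this last step from them.
Proposition~\ref{cycle} replaces the larger set and all of the
detection arguments: our proof of Theorem~\ref{superinj} has no pants
decompositions, no Farey graphs, and no induction on the surface. The
theorems of \cite{kjs,al2} are more general, since they cover higher
genus and locally injective maps, and we do not recover that
generality.

The case $m=5$ of Proposition~\ref{cycle} is due to Luo \cite{fl}, and
Katayama--Kuno \cite{kk} bound the lengths of linear chains of curves
by an inductive cutting argument. We have not found the general
proposition, or the count which proves it, in the literature. Other
borrowed ideas are credited where they appear.

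\p{Applications.} Conjugate subgroups have equal index, so
Theorem~\ref{main} shows that finite index subgroups of $\Mod(S_m)$ are
co-Hopfian. It also gives the corresponding result of \cite{bm} for the
Artin group $A(A_n)$, the braid group on $n+1$ strands. Let $Z$ be the
center of this group. We identify $A(A_n)/Z$ with the stabilizer of a
puncture in $\Mod^+(S_{n+2})$ \cite[Chapter 9]{fm}, and write $\bar g$
for the image of $g$.

\begin{cor}\label{braid}
Let $n \geq 3$, let $G$ have finite index in $A(A_n)$, and let
$\rho: G \to A(A_n)$ be an injective homomorphism. Exactly one
$f \in \Mod(S_{n+2})$ satisfies $\overline{\rho(g)} = f \bar g f^{-1}$
for all $g \in G$. In particular, $\rho$ descends to an injection
$G/(G \cap Z) \to A(A_n)/Z$.
\end{cor}

\section{Background}\label{bg}

This section lists the standard material that we use. Throughout,
$m \geq 5$.

\p{Curves and arcs.} We treat the punctures as marked points of the
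sphere. A \emph{curve} is an isotopy class of simple closed curves with
at least two punctures on each side. An \emph{arc} is an isotopy class
of simple paths which join two distinct punctures and meet no other
puncture. We fix a complete hyperbolic metric of finite area and
represent curves and arcs by geodesics, so that any two are in minimal
position \cite[Chapter 1]{fm}. Arcs contain their endpoints, so
disjoint arcs have no common endpoint. Two arcs are \emph{adjacent} if
they share one endpoint and are otherwise disjoint.

A \emph{2-curve} is a curve bounding a disk with exactly two punctures.
Such a disk contains a unique arc, and since $m \geq 5$ this gives a
bijection between 2-curves and arcs. We identify the two. Distinct
2-curves have intersection number zero exactly when their arcs are
disjoint, and any curve has intersection number zero with a 2-curve
exactly when it misses the arc.

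The complementary regions of a connected finite graph in the sphere are
open disks. The uniqueness of the arc in a twice-punctured disk
therefore gives the following.

\begin{fact}\label{unique}
Let $K$ be a connected finite graph in the sphere which contains all
punctures except $p$ and $q$. Any two simple paths from $p$ to $q$
which miss $K$ represent the same arc.
\end{fact}

\p{Necklaces.} In terms of arcs, a necklace is a sequence
$N = (\alpha_1, \dots, \alpha_m)$, indexed modulo $m$, in which
consecutive arcs are adjacent and all other pairs are disjoint. Their
union is a circle, and we label the punctures so that $\alpha_j$ joins
$p_j$ to $p_{j+1}$. Every arc, and every pair of adjacent arcs, extends
to a necklace.

The two sides of $N$ are ideal $m$-gons, which we label $+$ and $-$.
Let $\delta_j^{\pm}$ be the arc from $p_{j-1}$ to $p_{j+1}$ in the side
labelled $\pm$. We reserve the word \emph{diagonal} for these $2m$
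arcs. The \emph{reflection} in $N$ fixes each $\alpha_j$ and exchanges
$\delta_j^+$ with $\delta_j^-$. The next fact follows from the
Schoenflies theorem and the Alexander method \cite[Section 2.3]{fm}.

\begin{fact}\label{trans}
The group $\Mod^+(S_m)$ acts transitively on necklaces. The only
elements of $\Mod(S_m)$ which fix every arc of a necklace are the
identity and the reflection.
\end{fact}

\p{Twists.} Let $H_j$ be the half twist about $\alpha_j$. The elements
$H_1, \dots, H_m$ generate $\Mod^+(S_m)$ \cite[Corollary 4.15]{fm}.
Each of $H_j$ and $H_j^{-1}$ swaps $p_j$ and $p_{j+1}$ by moving them
through opposite sides of $N$. Thus it takes $\alpha_{j-1}$ to one of
the diagonals $\delta_j^\pm$, takes $\alpha_{j+1}$ to one of the
diagonals $\delta_{j+1}^\pm$, and fixes the other arcs of $N$.

We write $T_a$ for the Dehn twist about a curve $a$. For the following,
see \cite[Chapter 3]{fm}.

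\begin{fact}\label{twists}
Let $k$ and $l$ be nonzero integers. If $T_a^k = T_b^l$, then $a=b$.
The elements $T_a^k$ and $T_b^l$ commute exactly when $i(a,b)=0$. For
$f \in \Mod(S_m)$ we have $fT_af^{-1} = T_{f(a)}^{\pm 1}$, with
exponent $+1$ when $f \in \Mod^+(S_m)$. The twists about the $m-3$
curves of a pants decomposition generate a copy of $\Z^{m-3}$.
\end{fact}

\p{Abelian subgroups.} We need two consequences of Nielsen--Thurston
theory. They are used only in Proposition~\ref{twistprop}.

\begin{fact}\label{nt}
\begin{enumerate}
\item No subgroup of $\Mod^+(S_m)$ is isomorphic to $\Z^{m-2}$.
\item If $x \neq 1$ lies in a subgroup of $\Mod^+(S_m)$ isomorphic to
$\Z^2$, then some finite index subgroup of the centralizer of $x$ in
$\Mod^+(S_m)$ fixes a curve.
\end{enumerate}
\end{fact}

Part (1) is from \cite[Theorem A]{blm}. In part (2), the element $x$
has infinite order, and it is not pseudo-Anosov because pseudo-Anosov
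classes have virtually cyclic centralizers (a theorem of McCarthy; see
\cite{nibook}). Its canonical reduction system \cite{blm} is then a
nonempty finite set of curves which is permuted by the centralizer.

\section{Subgroups of $\Mod(S_m)$}\label{groups}

Here we derive Theorem~\ref{main} from Theorem~\ref{superinj}. Let $G$
and $\rho$ be as in Theorem~\ref{main}. The idea of recognizing twists
through abelian subgroups of maximal rank goes back to Ivanov and
Ivanov--McCarthy \cite{ni,im}. Our version is close to that of
Aramayona--Souto \cite{as}, and does not require an algebraic
characterization of twists.

\begin{prop}\label{twistprop}
Given a curve $a$, there is a unique curve $c$ such that $\rho$ takes
some nonzero power of $T_a$ to a nonzero power of $T_c$.
\end{prop}

\begin{proof}
Uniqueness follows from Fact~\ref{twists} on passing to a common power.
For existence, we may shrink $G$ so that $G$ and $\rho(G)$ lie in
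$\Mod^+(S_m)$. Choose $k>0$ with $T_a^k \in G$, and a pants
decomposition $P$ containing $a$. As $P$ has at least two curves,
$T_a^k$ lies in a copy of $\Z^2$ in $G$. Apply Fact~\ref{nt}(2) to
$\rho(T_a^k)$. We obtain a curve $c$ and a finite index subgroup $C$ of
the centralizer of $T_a^k$ in $G$ such that $\rho(C)$ fixes $c$, and
hence commutes with $T_c$. Note that $C$ contains a nonzero power of
$T_b$ whenever $i(a,b)=0$.

The group $A = C \cap \langle T_b : b \in P \rangle$ is isomorphic to
$\Z^{m-3}$, and $\rho(A)$ commutes with $T_c$. By Fact~\ref{nt}(1),
there are $l \neq 0$ and $y = \prod_{b \in P} T_b^{k_b} \in A$ with
$\rho(y) = T_c^l$. Since $\rho$ is injective, $y$ is central in $C$.

Given $b \in P$ other than $a$, choose a curve $b'$ which crosses $b$
and no other curve of $P$. A nonzero power of $T_{b'}$ lies in $C$. It
commutes with $y$ and with every factor of $y$ other than $T_b^{k_b}$,
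so it commutes with $T_b^{k_b}$ too. Hence $k_b=0$, and $y$ is a
nonzero power of $T_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $\phi(a)=c$ by Proposition~\ref{twistprop}. Two elements of $G$
commute exactly when their images do, so $\phi$ is superinjective by
Fact~\ref{twists}. By Theorem~\ref{superinj}, it is the action of some
$f \in \Mod(S_m)$. Let $g \in G$ and let $a$ be a curve. Conjugating
the equation $\rho(T_a^k) = T_{f(a)}^l$ by $\rho(g)$ gives
\[ \rho(T_{g(a)}^{\pm k}) = T_{\rho(g)f(a)}^{\pm l}, \]
and so $fg(a) = \rho(g)f(a)$. By the uniqueness in
Theorem~\ref{superinj}, a mapping class is determined by its action on
curves. Therefore $\rho(g) = fgf^{-1}$.

An element which centralizes $G$ commutes with a nonzero power of every
Dehn twist, so it fixes every curve and is trivial. This shows that $f$
is unique.
\end{proof}

\section{Subgroups of the braid group}

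To remove the center we pass to braids of exponent sum zero, a device
also used by Leininger--Margalit \cite{lm}. We will use the fact, just
proved, that finite index subgroups of $\Mod(S_m)$ have trivial
centralizer.

\begin{proof}[Proof of Corollary~\ref{braid}]
Let $L$ be the kernel of the exponent sum $G \to \Z$. Since the
exponent sum is injective on $Z \cong \Z$, the map $h \mapsto \bar h$
takes $L$ isomorphically to a finite index subgroup $\bar L$ of
$\Mod(S_{n+2})$. If $h \in L$ and $\rho(h) \in Z$, then $h$ is central
in $G$, so $\bar h = 1$. Thus $\bar h \mapsto \overline{\rho(h)}$ is
injective on $\bar L$, and by Theorem~\ref{main} it is conjugation by a
unique $f$.

Now let $g \in G$. For $h \in L$ we have $ghg^{-1} \in L$, and so
\[ \overline{\rho(g)}\, f \bar h f^{-1}\, \overline{\rho(g)}^{\,-1}
 = f \bar g\, \bar h\, \bar g^{-1} f^{-1}. \]
Hence $(f\bar g)^{-1}\, \overline{\rho(g)}\, f$ centralizes $\bar L$,
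and is trivial.
\end{proof}

\section{Cycles and superinjective maps}

It remains to prove Proposition~\ref{cycle} and
Theorem~\ref{superinj}. In the first two lemmas, $c_1, \dots, c_m$ is a
cycle in $S_m$.

\begin{lem}[Counting]\label{count}
Each $c_j$ is a 2-curve, and each puncture is an endpoint of exactly
two of the corresponding arcs.
\end{lem}

\begin{proof}
The curves $c_j$ are distinct, since for $m \geq 5$ no two indices have
the same pair of neighbors. The set
$c_{j+2} \cup c_{j+3} \cup \dots \cup c_{j-2}$ is connected and misses
$c_j$, so it lies on one side of $c_j$. Let $D_j$ be the closed disk on
the other side.

Suppose that $j$ and $k$ are distinct and not consecutive. Then $D_j$
misses $c_k$, and its boundary $c_j$ lies outside $D_k$. Hence $D_j$
and $D_k$ are disjoint. No three indices are pairwise consecutive, so
each puncture lies in at most two of the disks. On the other hand, each
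disk contains at least two punctures. Therefore
\[ 2m \;\leq\; \#\{(p,j) : p \text{ is a puncture in } D_j\}
   \;\leq\; 2m. \]
It follows that each disk contains exactly two punctures, and each
puncture lies in exactly two disks.
\end{proof}

Let $\alpha_j$ be the arc of $c_j$. Two of these arcs meet exactly when
they are consecutive. So far, consecutive arcs might cross, or share
both endpoints. We rule this out by using the neighboring arcs as
barriers, as in the adjacency arguments of \cite{fl,bm,al1}.

\begin{lem}[Adjacency]\label{adj}
If $\alpha_j$ and $\alpha_{j+1}$ share an endpoint, then they are
adjacent, and $\alpha_{j+1}$ and $\alpha_{j+2}$ share an endpoint.
\end{lem}

\begin{proof}
Take $j=1$. Say that $\alpha_1$ joins $p$ to $q$ and $\alpha_2$ joins
$q$ to $r$. The graph
\[ K = \alpha_4 \cup \dots \cup \alpha_{m-1} \]
is connected and misses $\alpha_1 \cup \alpha_2$. It contains every
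puncture other than $p$, $q$, and $r$. Indeed, by Lemma~\ref{count}
such a puncture lies on two of $\alpha_3, \dots, \alpha_m$, and
$\alpha_3$ is disjoint from $\alpha_m$.

If $p=r$, then Fact~\ref{unique} gives $\alpha_1=\alpha_2$, which is
false. So $p \neq r$. The second arc ending at $p$ must then be
$\alpha_m$, and the second arc ending at $r$ must be $\alpha_3$. This
proves the last assertion.

Let $s$ be the segment of $\alpha_m$ from $p$ to the first point where
it meets $K$, and let $t$ be the segment of $\alpha_3$ from $r$ to the
first point where it meets $K$. Then $s$ misses $t$ and $\alpha_2$, and
$t$ misses $\alpha_1$. Let $U$ be the complementary region of $K$ which
contains $\alpha_1 \cup \alpha_2$. The segments $s$ and $t$ are
disjoint slits in $U$ with free ends $p$ and $r$, so $U - (s \cup t)$
is still an open disk. Its only puncture is $q$. Through this disk we
draw simple paths $\beta_1$ from $p$ to $q$ and $\beta_2$ from $q$ to
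$r$ which meet only at $q$.

Both $\alpha_1$ and $\beta_1$ miss the connected graph $K \cup t$,
which contains all punctures except $p$ and $q$. By Fact~\ref{unique},
$\beta_1$ represents $\alpha_1$. Using $K \cup s$ in the same way, we
see that $\beta_2$ represents $\alpha_2$. Hence $\alpha_1$ and
$\alpha_2$ are adjacent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cycle}]
By Lemma~\ref{count}, some two consecutive arcs share an endpoint.
Applying Lemma~\ref{adj} around the cycle, we find that all consecutive
arcs are adjacent.
\end{proof}

Now let $\phi$ be a superinjective map of $\C(S_m)$. It is injective,
because for any two distinct curves some curve crosses just one of
them. By Proposition~\ref{cycle}, it takes necklaces to necklaces.
Hence it takes arcs to arcs and adjacent arcs to adjacent arcs, and two
arcs are disjoint exactly when their images are. The rest of the
argument adapts \cite[Sections 3 and 4]{al2} to the language of arcs.

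\begin{lem}[Diagonals]\label{diag}
Suppose that $\phi$ fixes every arc of a necklace
$N = (\alpha_1, \dots, \alpha_m)$. Then $\phi$ either fixes all
diagonals of $N$, or exchanges $\delta_j^+$ and $\delta_j^-$ for every
$j$.
\end{lem}

\begin{proof}
The arc $\delta_j^\pm$ is adjacent to $\alpha_{j-2}$, $\alpha_{j-1}$,
$\alpha_j$, and $\alpha_{j+1}$, and is disjoint from the other arcs of
$N$. The same is then true of its image. So the image lies in one side
of $N$, and its endpoints are among $p_{j-1}$, $p_j$, and $p_{j+1}$. It
shares only one endpoint with each of $\alpha_{j-1}$ and $\alpha_j$, so
it joins $p_{j-1}$ to $p_{j+1}$. Thus $\phi$ permutes the pair
$\{\delta_j^+,\delta_j^-\}$.

The arc $\delta_j^+$ crosses $\delta_{j+1}^+$ and is disjoint from
$\delta_{j+1}^-$. So if $\phi$ acts trivially on one pair, it acts
trivially on the next pair, and hence on all of them.
\end{proof}

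\begin{proof}[Proof of Theorem~\ref{superinj}]
Call a necklace \emph{good} if $\phi$ fixes all of its arcs and
diagonals. Choose a necklace $N = (\alpha_1, \dots, \alpha_m)$. Its
image is a necklace, so by Fact~\ref{trans} we may compose $\phi$ with
a mapping class and assume that it fixes each $\alpha_j$. By
Lemma~\ref{diag}, after composing with the reflection if necessary, we
may assume that $N$ is good. We will show that $\phi$ is now the
identity.

Let $M$ be any good necklace, and let $H$ be the half twist about an
arc of $M$, or its inverse. Each arc of $H(M)$ is an arc or a diagonal
of $M$, so it is fixed by $\phi$. Also, $H^{-1}$ takes some arc of $M$
to a diagonal of $M$. That arc is a diagonal of $H(M)$ which is fixed
by $\phi$. By Lemma~\ref{diag}, the necklace $H(M)$ is good.

For $g \in \Mod^+(S_m)$, the element $gH_jg^{-1}$ is the half twist
about $g(\alpha_j)$. So if $g(N)$ is good, then so is
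$gH_j^{\pm 1}(N)$. The $H_j$ generate $\Mod^+(S_m)$, which is
transitive on necklaces. Therefore every necklace is good, and $\phi$
fixes every arc.

Let $c$ be any curve. On each side of $c$, join the punctures by a
simple path made of arcs. Since $\phi$ fixes these arcs, $\phi(c)$
misses both paths. Their complement is an annulus without punctures
whose core is $c$. Hence $\phi(c)=c$.

Finally, a mapping class which fixes every curve fixes the arcs and the
diagonals of $N$, so it is the identity by Fact~\ref{trans}. This gives
uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al1} J.~Aramayona and C.~J. Leininger, Finite rigid sets in
curve complexes, \emph{J. Topol. Anal.} 5 (2013), 183--203.

\bibitem{al2} J.~Aramayona and C.~J. Leininger, Exhausting curve
complexes by finite rigid sets, \emph{Pacific J. Math.} 282 (2016),
257--283.

\bibitem{as} J.~Aramayona and J.~Souto, A remark on homomorphisms from
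right-angled Artin groups to mapping class groups, \emph{C. R. Math.
Acad. Sci. Paris} 351 (2013), 713--717.

\bibitem{bem} J.~Behrstock and D.~Margalit, Curve complexes and finite
index subgroups of mapping class groups, \emph{Geom. Dedicata} 118
(2006), 71--85.

\bibitem{bm} R.~W. Bell and D.~Margalit, Injections of Artin groups,
\emph{Comment. Math. Helv.} 82 (2007), 725--751.

\bibitem{blm} J.~S. Birman, A.~Lubotzky, and J.~McCarthy, Abelian and
solvable subgroups of the mapping class groups, \emph{Duke Math. J.} 50
(1983), 1107--1120.

\bibitem{fm} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton Mathematical Series 49, Princeton University Press,
2012.

\bibitem{ei} E.~Irmak, Superinjective simplicial maps of complexes of
curves and injective homomorphisms of subgroups of mapping class
groups, \emph{Topology} 43 (2004), 513--541.

\bibitem{nibook} N.~V. Ivanov, \emph{Subgroups of Teichm\"uller modular
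groups}, Translations of Mathematical Monographs 115, American
Mathematical Society, 1992.

\bibitem{ni} N.~V. Ivanov, Automorphisms of complexes of curves and of
Teichm\"uller spaces, \emph{Internat. Math. Res. Notices} (1997),
no.~14, 651--666.

\bibitem{im} N.~V. Ivanov and J.~D. McCarthy, On injective
homomorphisms between Teichm\"uller modular groups I, \emph{Invent.
Math.} 135 (1999), 425--486.

\bibitem{kk} T.~Katayama and E.~Kuno, The RAAGs on the complement
graphs of path graphs in mapping class groups, arXiv:1804.03470.

\bibitem{mk} M.~Korkmaz, Automorphisms of complexes of curves on
punctured spheres and on punctured tori, \emph{Topology Appl.} 95
(1999), 85--111.

\bibitem{lm} C.~J. Leininger and D.~Margalit, Abstract commensurators
of braid groups, \emph{J. Algebra} 299 (2006), 447--455.

\bibitem{fl} F.~Luo, Automorphisms of the complex of curves,
\emph{Topology} 39 (2000), 283--298.

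\bibitem{kjs} K.~J. Shackleton, Combinatorial rigidity in curve
complexes and mapping class groups, \emph{Pacific J. Math.} 230 (2007),
217--232.

\end{thebibliography}

\end{document}
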